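\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\redu}{\mathrm{red}}
\newcommand{\ee}{\mathrm{E}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\jj}{\mathrm{J}}
\newcommand{\mab}{\mathrm{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
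\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}

\title[Special Fujita Approximations by differentiating ideals]{Special Fujita Approximations by differentiating ideals,\\ and the Yau-Tian-Donaldson Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Trusiani's theorem that big line bundles admit equivariant Special Fujita Approximations. This is the step that completed the proof of the uniform Yau-Tian-Donaldson Conjecture. We differentiate a base ideal repeatedly and show that each derivative raises the volume by at least a fixed multiple of the discrepancy term to be controlled. The total gain is small, so one of the derivatives has a small discrepancy term. The argument uses no multiplier ideals and no vanishing theorem other than Serre's.
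\end{abstract}

\maketitle

\section{Introduction}

Yau, Tian and Donaldson predicted that an algebraic stability condition decides whether a polarized manifold carries a K\"ahler metric of constant scalar curvature (cscK), see~\cite{Tia97,Don02}. The uniform version of their conjecture is now a theorem of Trusiani.

\begin{mainthm}[{\cite[Thm.~A]{Tru26a}}]\label{thmA}
Let $X$ be a smooth complex projective variety and $L$ an ample line bundle on $X$. The class $c_1(L)$ contains a cscK metric if and only if $(X,L)$ is $\Aut^\circ(X,L)$-uniformly $K$-stable. When $\Aut^\circ(X,L)$ is trivial, $c_1(L)$ contains a unique cscK metric if and only if $(X,L)$ is uniformly $K$-stable.
\end{mainthm}

Here $\Aut^\circ(X,L)$ is the identity component of the automorphism group of the pair, taken modulo fiberwise scalars. The stability notions are recalled in subsection~\ref{ssec:K}.

The necessity of stability was known earlier~\cite{BDL20,BHJ19,His16}. For sufficiency, Li~\cite{Li22b} built on the work of Chen-Cheng~\cite{CC21} and Boucksom-Jonsson~\cite{BJ18} to obtain cscK metrics from the stronger condition of stability \emph{for models}. Correspondences for other strengthened conditions were proved in~\cite{BJ25,DZ25}. Li also reduced Theorem~\ref{thmA} to a conjecture on big line bundles~\cite[Conj.~4.4, 4.7]{Li21}, and it is this conjecture that is solved in~\cite{Tru26a}. Our purpose is to give a simpler solution. As in~\cite{Tru26a}, the earlier results just mentioned are quoted and not reproved.

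\subsection*{Special Fujita Approximations}
The statement in question is the following.

\begin{mainthm}[{cf.~\cite[Thm.~B]{Tru26a}}]\label{thmB}
Let $X$ be a smooth complex projective variety of dimension $n$ and $L$ a big line bundle on $X$. There exist compositions of blowups with smooth centers $p_m:Y_m\to X$ and decompositions $p_m^*L=L_m+E_m$ such that
\begin{itemize}
\item[i)] $L_m$ is an ample $\Q$-line bundle and $E_m$ is an effective $\Q$-divisor;
\item[ii)] $L_m^n\to\Vol(L)$;
\item[iii)] $L_m^{n-1}\cdot K_{Y_m}\to\langle L^{n-1}\rangle\cdot K_X$;
\item[iv)] $E_m$ and the exceptional locus of $p_m$ lie over the augmented base locus $\bB_+(L)$.
\end{itemize}
If a linear algebraic group\footnote{This covers the reductive Lie groups of~\cite{Tru26a}. A holomorphic action of such a group on $(X,L)$ is algebraic, because its representations $H^0(X,rL)$ are algebraic and $|rL|$ is birational for large $r$.} $\G$ acts on $X$ and $L$ is $\G$-linearized, then one can take $p_m$ equivariant, $E_m$ invariant and $L_m$ linearized.
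\end{mainthm}

The class $\langle L^{n-1}\rangle$ is the positive intersection product of~\cite{BFJ09}. Conditions (i) and (ii) are Fujita's theorem~\cite{Fuj94}, and an approximation satisfying (iii) is called \emph{Special}. Condition (iv) makes the theorem directly applicable to test configurations.

\subsection*{From Theorem~\ref{thmB} to Theorem~\ref{thmA}}
On the total space of a model, condition (iii) controls the Non-Archimedean entropy $\hh^\NA$.

\begin{maincor}[{cf.~\cite[Cor.~A]{Tru26a}}]\label{corA}
Let $L$ be ample, let $\G\subset\Aut^\circ(X,L)$ be reductive, and let $(\cX,\cL)$ be a $\G$-equivariant dominating snc model of $(X,L)$. Add a large multiple of $\cX_0$ to $\cL$, which does not change the entropy. Then there are smooth $\G$-equivariant ample test configurations $(\cX_m,\cL_m)$ dominating $\cX$ whose Non-Archimedean metrics converge strongly to that of $(\cX,\cL)$, and such that
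$$\hh^\NA(\cX_m,\cL_m)\longrightarrow\hh^\NA(\cX,\cL).$$
\end{maincor}

By~\cite[Prop.~6.3]{Li22b}, this gives the Regularization Conjecture of Boucksom-Jonsson~\cite[Conj.~2.5]{BJ18}. It also shows that uniform stability implies stability for models, and Theorem~\ref{thmA} follows.

\subsection*{Outline of the proof of Theorem~\ref{thmB}}
Condition (iii) amounts to $L_m^{n-1}\cdot K_{Y_m/X}\to0$. For an ideal $\fa$, let $\Jac(\fa)$ be the ideal generated by the elements of $\fa$ and their first derivatives. We use two elementary facts.
\begin{itemize}
\item Passing from $\fa$ to $\Jac(\fa)$ preserves global generation, up to a twist by an ample line bundle $A$ that depends only on $X$.
\item Let $N$ and $N'$ be the parts of a line bundle that remain, on a resolution $Y$, after removing the divisors of $\fa$ and $\Jac(\fa)$. If the first is generated by sections coming from $\fa$ and the second is nef, then a Jacobian determinant gives
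$$N^{n-1}\cdot K_{Y/X}\le n\big((N')^n-N^n\big).$$
\end{itemize}
The base ideal of $|k(mL-A)|$ can therefore be differentiated $k$ times inside $kmL$. This yields an increasing chain of $k+1$ approximations of $L$, along which the inequalities above telescope. For suitable $k$, the differentiability of the volume shows that the first member already has volume $\Vol(L)-o(1/m)$. After normalization, the average discrepancy term along the chain is $m\cdot o(1/m)$, and we pick a member that is no worse than average.

\subsection*{Relation with earlier proofs}
The proof in~\cite{Tru26a}, which incorporates a simplification by Boucksom, has four ingredients:
\begin{itemize}
\item[a)] a preliminary modification that makes $\bB_+(L)$ a divisor;
\item[b)] a bound for discrepancies in terms of multiplier ideals, obtained either from estimates on Monge-Amp\`ere measures and~\cite[Thm.~4.2]{ELSV04} or, in Boucksom's appendix, from Nadel vanishing and subadditivity;
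\item[c)] a uniform comparison between base ideals and asymptotic multiplier ideals, based on Nadel vanishing, Castelnuovo-Mumford regularity and subadditivity;
\item[d)] the vanishing of $\langle L^{n-1}\rangle$ on the divisorial components of $\bB_+(L)$.
\end{itemize}
This strategy has since been adapted to K\"ahler classes~\cite{Tru26b} and to singular varieties~\cite[App.~A]{FHX26}. In the proof below, (b) is replaced by the computation of one determinant, and the telescoping sum makes (a), (c) and (d) unnecessary. The substantial results we quote for Theorem~\ref{thmB} are Hironaka's theorem and the three facts on volumes in Theorem~\ref{thm:vol}. All four are also used in~\cite{Tru26a}.

Several ideas are borrowed. Bounding discrepancies through $\Jac(\fa)$ is Trusiani's idea: inequality~\eqref{eqn:local} below appears, with constant $2n$, within his proof of~\cite[Prop.~3.1]{Tru26a}. He also mentions, without details, a shorter AI-suggested argument for that proposition, which may well resemble our Lemma~\ref{lem:det}. Differentiating sections at the cost of a fixed twist is a classical device~\cite{ELN96} (see also~\cite{EKL95}), and iterated derivative ideals are standard in resolution of singularities~\cite[Ch.~3]{Kol07}. Sections~\ref{sec:4} and~\ref{sec:6} follow~\cite{Li21,Li22b,Tru26a}. The new point is to use the derivative ideals themselves as approximations and to average over them.

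The method of~\cite{Tru26a} also shows that the undifferentiated base ideals of $L$ give a Special approximation. That fact is not part of Theorems~\ref{thmA} and~\ref{thmB}, and we do not reprove it.

\subsection*{Structure of the paper}
Section~\ref{sec:2} lists the quoted results; subsections~\ref{ssec:K} and~\ref{ssec:models} are needed only at the end. The averaged bound on discrepancies is proved in Section~\ref{sec:3}. Section~\ref{sec:4} reformulates condition (iii), and Section~\ref{sec:5} proves Theorem~\ref{thmB}. Corollary~\ref{corA} and Theorem~\ref{thmA} are deduced in Section~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}
Throughout, $X$ is a smooth complex projective variety of dimension $n$, and an \emph{ideal} is a nonzero coherent ideal sheaf.

\subsection{Volumes}
The volume of $\Q$-line bundles is continuous, homogeneous of degree $n$ and invariant under birational pullback. It does not decrease when an effective divisor is added, and $\Vol(P)=P^n$ for $P$ nef~\cite[\S2.2.C]{Laz04}. If $P,Q$ are nef and $Q-P$ is effective, then
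\begin{equation}\label{eqn:mono}
Q^n-P^n=\sum_{i=0}^{n-1}Q^i\cdot P^{n-1-i}\cdot(Q-P)\ \ge\ P^{n-1}\cdot(Q-P)\ \ge\ 0 .
\end{equation}

\begin{thm}\label{thm:vol}
Let $L$ be a big line bundle on $X$.
\begin{itemize}
\item[i)] \emph{(Fujita, \cite[Thm.~11.4.11]{Laz04})} If $M_k$ is the moving part of $|kL|$ on a resolution of its base ideal, then $\Vol(L)=\limsup_k M_k^n/k^n$.
\item[ii)] \emph{(Siu, \cite[Thm.~2.2.15, Ex.~2.2.33]{Laz04})} If $P,Q$ are nef $\Q$-line bundles, then $\Vol(P-Q)\ge P^n-nP^{n-1}\cdot Q$.
\item[iii)] \emph{(\cite[Thm.~A]{BFJ09})} For every $\Q$-line bundle $H$, the function $t\mapsto\Vol(L+tH)$ is differentiable at $0$, with derivative $n\langle L^{n-1}\rangle\cdot H$.
\end{itemize}
\end{thm}

In (i), the number $M_k^n/k^n$ is independent of the resolution. By~\eqref{eqn:mono} it does not decrease when $k$ is replaced by a multiple, so $k$ may be taken as divisible as we wish.

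We write $\bB(\cdot)$ for the stable base locus. If $A$ is ample, then $\bB_+(L)=\bB(mL-A)$ for all large $m$. Equivalently, $\bB_+(L)$ is the intersection of the supports of the effective $\Q$-divisors $E$ with $L-E$ ample~\cite[\S1]{ELMNP06}.

\subsection{Equivariant principalization}\label{ssec:res}
Let $\G$ be a linear algebraic group acting on $X$, possibly trivial. We use three standard facts.
\begin{itemize}
\item[(R1)] There is a $\G$-linearized ample line bundle on $X$. See~\cite[Cor.~1.6]{MFK94} for connected $\G$; in general, take the tensor product of the translates over the components of $\G$.
\item[(R2)] Finitely many $\G$-invariant ideals become invertible after a $\G$-equivariant composition of blowups with smooth centers, which is an isomorphism away from their zero loci. This is functorial principalization~\cite[Thm.~3.35]{Kol07} applied to their product.
\item[(R3)] If $p:Y\to X$ is an equivariant birational morphism of smooth projective varieties, there is an effective invariant $p$-exceptional divisor $\Gamma$ with $-\Gamma$ $p$-ample. Indeed, take the divisor given by~\cite[Lem.~2.62]{KM98} and sum its finitely many translates. For $A$ ample, $p^*A-\varepsilon\Gamma$ is then ample for all small $\varepsilon>0$.
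\end{itemize}

\subsection{Jacobian ideals}
For an ideal $\fa$, let $\Jac(\fa)\supset\fa$ be the ideal generated by the local sections $f$ of $\fa$ and their derivatives $\xi(f)$ along local vector fields $\xi$ (cf.~\cite[Def.~4.1]{ELSV04}). By the Leibniz rule, it suffices to let $f$ and $\xi$ run through local generators of $\fa$ and of $T_X$. We set
$$\fa^{(0)}:=\fa,\qquad \fa^{(j+1)}:=\Jac(\fa^{(j)}).$$
The construction commutes with automorphisms of $X$, so all the $\fa^{(j)}$ are $\G$-invariant if $\fa$ is.

\subsection{Uniform $K$-stability}\label{ssec:K}
Let $L$ be ample; we follow~\cite{BHJ17} and~\cite[\S2]{Li22b}. A \emph{model} of $(X,L)$ is a normal projective variety $\cX$ with a $\C^*$-action, an equivariant morphism to $\P^1$ and a linearized $\Q$-line bundle $\cL$, identified equivariantly with $(X,L)\times(\P^1\setminus\{0\})$ away from the central fiber $\cX_0$. It is \emph{dominating} if $\cX\dashrightarrow X\times\P^1$ is a morphism, and \emph{snc} if $\cX$ is smooth and $\cX_0^\redu$ has simple normal crossings. It is an \emph{ample test configuration} if $\cL$ is ample. In that case, with $\overline S:=-nK_X\cdot L^{n-1}/L^n$, the Donaldson-Futaki and Mabuchi invariants are
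$$
\DF(\cX,\cL)=\cL^n\cdot K_{\cX/\P^1}+\overline S\,\frac{\cL^{n+1}}{n+1},\qquad
\mab^\NA(\cX,\cL)=\DF(\cX,\cL)-\cL^n\cdot(\cX_0-\cX_0^\redu).
$$

Every model defines a continuous Non-Archimedean psh metric $\phi$ on $L$, the psh envelope of its model metric. It is unchanged by pulling $\cL$ back to a higher model. The trivial model gives $\phi_\triv$. The energy $\ee^\NA$, the entropy $\hh^\NA$, the functional $\mab^\NA$ and
$$\jj^\NA(\phi)=L^n\,\sup(\phi-\phi_\triv)-\ee^\NA(\phi)$$
are defined on all these metrics. \emph{Strong convergence} means pointwise convergence on quasi-monomial valuations together with convergence of $\ee^\NA$. The difference $\mab^\NA-\hh^\NA$ is strongly continuous~\cite[\S2.1]{Li22b}.

Let $\G\subset\Aut^\circ(X,L)$ be reductive, let $\T$ be the identity component of its center, and put $N_\R:=\Hom(\C^*,\T)\otimes\R$. The metric $\phi$ of a $\G$-equivariant model has a twist $\phi_\xi$ for each $\xi\in N_\R$~\cite{His16,Li22a,Li22b}. The transformation rules for the supremum and the energy under twisting give
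\begin{equation}\label{eqn:twist}
\jj^\NA(\phi_\xi)=\jj^\NA(\phi_{\triv,\xi})+L^n\,(\phi-\phi_\triv)(v_\xi)-\ee^\NA(\phi),
\end{equation}
where $v_\xi$ is the quasi-monomial valuation induced by $\xi$. This function of $\xi$ is convex: up to the factor $L^n$, it is the maximal weight of the twisted filtration, a supremum of affine functions, minus the mean weight, which is affine. Moreover $\jj^\NA(\phi_{\triv,\xi})$ is comparable to a norm on $N_\R$. Set
$$\jj^\NA_\T(\phi):=\inf_{\xi\in N_\R}\jj^\NA(\phi_\xi).$$
By continuity, the infimum may be restricted to rational $\xi$. Adding a multiple of $\cX_0$ to $\cL$ changes none of $\hh^\NA$, $\mab^\NA$, $\jj^\NA_\T$.

\begin{defi}\label{def:K}
The pair $(X,L)$ is \emph{$\G$-uniformly $K$-stable} if, for some $\sigma>0$, all $\G$-equivariant ample test configurations satisfy $\DF\ge\sigma\jj^\NA_\T$. For trivial $\G$ one says \emph{uniformly $K$-stable}.
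\end{defi}

Reductivity of $\G$ is part of the condition. One may replace $\DF$ by $\mab^\NA$ in the definition (cf.~\cite[Prop.~8.2]{BHJ17}). Indeed $\mab^\NA\le\DF$, with equality when $\cX_0$ is reduced, and a normalized base change of sufficiently divisible degree $d$ makes $\cX_0$ reduced while multiplying $\mab^\NA$ and $\jj^\NA_\T$ by $d$.

\subsection{Li's results on models}\label{ssec:models}
For a smooth dominating model, put
$$\Delta_\cX:=K_{\cX/X\times\P^1}+\cX_0^\redu-\cX_0.$$
When $\cL$ is ample, $\ee^\NA=\cL^{n+1}/(n+1)$ and $\hh^\NA=\cL^n\cdot\Delta_\cX$. These formulas extend to models.

\begin{thm}[{\cite[Thm.~1.1, Props.~3.2, 3.3]{Li21}}]\label{thm:formula}
Let $(\cX,\cL)$ be a dominating snc model. After adding a large multiple of $\cX_0$, the $\Q$-line bundle $\cL$ is big and
$$\ee^\NA(\cX,\cL)=\frac{\Vol(\cL)}{n+1},\qquad \hh^\NA(\cX,\cL)=\langle\cL^n\rangle\cdot\Delta_\cX .$$
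\end{thm}

\begin{thm}[{\cite[Thm.~1.10, Def.~2.25]{Li22b}}]\label{thm:Li}
Let $\G\subset\Aut^\circ(X,L)$ be reductive. If there is $\sigma>0$ such that all $\G$-equivariant models satisfy $\mab^\NA\ge\sigma\jj^\NA_\T$, then $c_1(L)$ contains a cscK metric.
\end{thm}

\section{An averaged bound on discrepancies}\label{sec:3}
Fix a very ample line bundle $A$ on $X$ such that
\begin{equation}\label{eqn:A}
H^1(X,A)=0\quad\text{and}\quad T_X\otimes A\ \text{ is globally generated.}
\end{equation}
By Serre's theorems, every large multiple of an ample line bundle will do. This section proves the following estimate.

\begin{prop}\label{prop:key}
Let $B$ be a line bundle, $k\ge1$ an integer and $\fa$ an ideal such that $\cO_X(B-kA)\otimes\fa$ is globally generated. Let $p:Y\to X$ be a birational morphism from a smooth projective variety such that $\fa^{(j)}\cdot\cO_Y=\cO_Y(-D_j)$ is invertible for $0\le j\le k$, and set $N_j:=p^*B-D_j$. Then each $N_j-(k-j)p^*A$ is globally generated, and
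$$
\sum_{j=0}^{k-1}N_j^{n-1}\cdot K_{Y/X}\ \le\ n\big(\Vol(B)-N_0^n\big).
$$
\end{prop}

The first lemma measures the cost of one derivative, and the second measures the gain.

\begin{lem}\label{lem:gg}
Let $B$ be a line bundle and $\fa$ an ideal. If $\cO_X(B)\otimes\fa$ is globally generated, then so is $\cO_X(B+A)\otimes\Jac(\fa)$.
\end{lem}

\begin{proof}
Trivialize $B$ on an affine cover $(U_\alpha)$, so that a section $s$ is a family of functions with $s_\alpha=g_{\alpha\beta}s_\beta$. View $\xi\in H^0(X,T_X\otimes A)$ as a derivation $\cO_X\to\cO_X(A)$. Then $\xi(g_{\alpha\beta})/g_{\alpha\beta}$ is a $1$-cocycle with values in $A$. By~\eqref{eqn:A} it equals $h_\beta-h_\alpha$ for some $h_\alpha\in H^0(U_\alpha,A)$. Hence
$$\xi(s_\alpha)+h_\alpha s_\alpha=g_{\alpha\beta}\big(\xi(s_\beta)+h_\beta s_\beta\big),$$
and these expressions define a global section $\nabla_\xi s$ of $B+A$.

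Let $s$ range over $H^0(X,\cO_X(B)\otimes\fa)$. Its products with sections of $A$ generate $\cO_X(B+A)\otimes\fa$. Modulo this subsheaf, $\nabla_\xi s$ is locally $\xi(s_\alpha)$. Since the $\xi$ generate $T_X\otimes A$ and the $s_\alpha$ generate $\fa$, the products and the $\nabla_\xi s$ together generate $\cO_X(B+A)\otimes\Jac(\fa)$.
\end{proof}

\begin{lem}\label{lem:det}
Suppose that $\cO_X(B)\otimes\fa$ is globally generated. Let $p:Y\to X$ be a birational morphism from a smooth projective variety with $\fa\cdot\cO_Y=\cO_Y(-D)$ and $\Jac(\fa)\cdot\cO_Y=\cO_Y(-D')$. Then $N:=p^*B-D$ satisfies
$$N^{n-1}\cdot K_{Y/X}\le n\,N^{n-1}\cdot(D-D').$$
\end{lem}

\begin{proof}
The space $W:=H^0(X,\cO_X(B)\otimes\fa)$ generates $N$, so $N$ is nef. The divisor $D-D'$ is effective and $K_{Y/X}$ is exceptional. It is therefore enough to prove
\begin{equation}\label{eqn:local}
1+\ord_FK_{Y/X}\le n\ord_F(D-D')
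\end{equation}
for every $p$-exceptional prime divisor $F$ with $N^{n-1}\cdot F>0$.

The morphism defined by $W$ is generically finite on such an $F$, so its restriction to $F$ is an immersion at a general point $y\in F$. We can thus choose $s_0,\dots,s_{n-1}\in W$ such that $s_0$ generates $N$ at $y$ and the functions $u_i:=p^*(s_i/s_0)$, $1\le i\le n-1$, restrict to local coordinates on $F$ at $y$. Let $f_i\in\fa$ represent $s_i$ in a trivialization of $B$ near $p(y)$. Then $p^*f_0$ is a local equation of $D$.

Put $b:=\ord_FD$. If $b=0$, then $f_0(p(y))\ne0$, so the $u_i$ are pullbacks of functions regular at $p(y)$. This would make $p|_F$ an immersion at $y$, which is impossible as $F$ is exceptional. So $b\ge1$. Extracting a $b$-th root of a unit, we find a holomorphic local equation $w$ of $F$ with
$$p^*f_0=w^b,\qquad p^*f_i=w^bu_i\quad(1\le i\le n-1).$$
The functions $w,u_1,\dots,u_{n-1}$ are coordinates on $Y$ near $y$, and
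$$
p^*(df_0\wedge\dots\wedge df_{n-1})=b\,w^{nb-1}\,dw\wedge du_1\wedge\dots\wedge du_{n-1}.
$$
On the other hand, in coordinates $z_1,\dots,z_n$ near $p(y)$,
$$
df_0\wedge\dots\wedge df_{n-1}=\det\Big(\frac{\partial f_i}{\partial z_l}\Big)\,dz_1\wedge\dots\wedge dz_n,
$$
and the determinant belongs to $\Jac(\fa)^n$. Comparing orders along $F$ gives
$$nb-1\ge n\ord_FD'+\ord_FK_{Y/X},$$
which is~\eqref{eqn:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:gg} and induction, $\cO_X(B-(k-j)A)\otimes\fa^{(j)}$ is globally generated for $0\le j\le k$. This proves the first assertion. It also shows that $\cO_X(B)\otimes\fa^{(j)}$ is globally generated and that $N_j$ is nef. Since $N_{j+1}-N_j=D_j-D_{j+1}$ is effective, Lemma~\ref{lem:det} and~\eqref{eqn:mono} give
$$
N_j^{n-1}\cdot K_{Y/X}\le n\,N_j^{n-1}\cdot(N_{j+1}-N_j)\le n\big(N_{j+1}^n-N_j^n\big).
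$$
Sum over $0\le j\le k-1$ and use $N_k^n=\Vol(N_k)\le\Vol(B)$.
\end{proof}

\section{Fujita Approximations}\label{sec:4}
Let $L$ be a big $\Q$-line bundle on $X$.

\begin{defi}
A \emph{Nef Fujita Approximation} of $L$ is a sequence of birational morphisms $p_m:Y_m\to X$ from smooth projective varieties, with nef $\Q$-line bundles $P_m$ on $Y_m$, such that $p_m^*L-P_m$ is the class of an effective $\Q$-divisor and $P_m^n\to\Vol(L)$.
\end{defi}

The next lemma is known (\cite[Lem.~4.3]{Tru26a}, after~\cite[Lem.~4.10]{Li21}). We include a proof.

\begin{lem}\label{lem:conv}
Every Nef Fujita Approximation satisfies $P_m^{n-1}\cdot p_m^*H\to\langle L^{n-1}\rangle\cdot H$ for all $\Q$-line bundles $H$ on $X$. In particular, $P_m^{n-1}\cdot K_{Y_m}\to\langle L^{n-1}\rangle\cdot K_X$ if and only if $P_m^{n-1}\cdot K_{Y_m/X}\to0$.
\end{lem}

\begin{proof}
By linearity we may assume that $H$ is ample. For every $t\in\Q$,
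$$\Vol(L+tH)\ge\Vol(P_m+tp_m^*H)\ge P_m^n+nt\,P_m^{n-1}\cdot p_m^*H,$$
by the binomial formula if $t\ge0$ and by Theorem~\ref{thm:vol}(ii) if $t<0$. Hence, for $t>0$, the lower and upper limits of $nP_m^{n-1}\cdot p_m^*H$ lie between
$$\frac{\Vol(L)-\Vol(L-tH)}{t}\qquad\text{and}\qquad\frac{\Vol(L+tH)-\Vol(L)}{t}.$$
Let $t\to0$ and apply Theorem~\ref{thm:vol}(iii). The last assertion follows by taking $H=K_X$.
\end{proof}

\section{Construction of Special Fujita Approximations}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We treat the equivariant case directly. By (R1), we can take the line bundle $A$ of~\eqref{eqn:A} to be $\G$-linearized. Let $m$ be large enough that $mL-A$ is big and $\bB(mL-A)=\bB_+(L)$.

\smallskip
\textbf{Step 1: A chain of approximations.}
By Theorem~\ref{thm:vol}(i), there is $k=k(m)$ such that the base ideal $\fa$ of $|k(mL-A)|$ has zero locus $\bB_+(L)$ and the moving part $M$ of this linear system satisfies
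\begin{equation}\label{eqn:choice}
\frac{M^n}{(km)^n}\ge\Vol\Big(L-\frac1mA\Big)-\frac1{m^2}.
\end{equation}
The ideals $\fa=\fa^{(0)}\subset\dots\subset\fa^{(k)}$ are $\G$-invariant and trivial outside $\bB_+(L)$. Let $p_m:Y_m\to X$ make them invertible, as in (R2). Proposition~\ref{prop:key} applies with $B=kmL$, and we keep its notation $D_j,N_j$. On $Y_m$ we have $M=N_0-kp_m^*A$.

\smallskip
\textbf{Step 2: The chain starts within $o(1/m)$ of the full volume.}
Set
$$
P_m:=\frac{M}{km},\qquad
\delta_m:=\Vol(L)-\frac{N_0^n}{(km)^n}=\Vol(L)-\Big(P_m+\frac1mp_m^*A\Big)^n\ \ge0 .
$$
By~\eqref{eqn:choice} and the continuity of the volume, $(P_m)$ is a Nef Fujita Approximation of $L$. Keeping the first two terms of the binomial expansion and using~\eqref{eqn:choice}, we get
$$
m\delta_m\le m\Big(\Vol(L)-\Vol\Big(L-\frac1mA\Big)\Big)-nP_m^{n-1}\cdot p_m^*A+\frac1m .
$$
The difference quotient tends to $n\langle L^{n-1}\rangle\cdot A$ by Theorem~\ref{thm:vol}(iii). So does $nP_m^{n-1}\cdot p_m^*A$, by Lemma~\ref{lem:conv}. Therefore $m\delta_m\to0$.

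\smallskip
\textbf{Step 3: Choosing a member of the chain.}
The sum of $k$ terms in Proposition~\ref{prop:key} is at most $n(km)^n\delta_m$. Hence some $j\le k-1$ satisfies $N_j^{n-1}\cdot K_{Y_m/X}\le n(km)^n\delta_m/k$. We also have $N_j^n\ge N_0^n$ by~\eqref{eqn:mono}. Thus $Q_m:=N_j/(km)$ satisfies
\begin{equation}\label{eqn:Q}
Q_m^{n-1}\cdot K_{Y_m/X}\le n\,m\delta_m,\qquad Q_m^n\ge\Vol(L)-\delta_m .
\end{equation}

\smallskip
\textbf{Step 4: Ampleness.}
Since $j\le k-1$, the line bundle $N_j-p_m^*A$ is nef. Take $\Gamma$ as in (R3) and a small rational $\varepsilon>0$. Then
$$L_m:=\frac{N_j-\varepsilon\Gamma}{km}\ \text{ is ample},\qquad E_m:=\frac{D_j+\varepsilon\Gamma}{km}\ \text{ is effective},$$
and $p_m^*L=L_m+E_m$. The divisor $E_m$ is $\G$-invariant, so $L_m$ is $\G$-linearized. Conditions (i) and (iv) hold by construction. For $\varepsilon=\varepsilon(m)$ small enough,~\eqref{eqn:Q} gives
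$$
0\le L_m^{n-1}\cdot K_{Y_m/X}\le n\,m\delta_m+\frac1m,\qquad
0\le\Vol(L)-L_m^n\le\delta_m+\frac1m .
$$
Both bounds tend to $0$ by Step 2. This proves (ii), and (iii) follows from Lemma~\ref{lem:conv}.
\end{proof}

\section{The Yau-Tian-Donaldson correspondence}\label{sec:6}
We now carry out Li's reduction. In this section $L$ is ample.

\begin{proof}[Proof of Corollary~\ref{corA}]
Let $\mu:\cX\to X\times\P^1$ be the dominating morphism. After adding a large multiple of $\cX_0$, Theorem~\ref{thm:formula} applies, and $\cL$ is the sum of $\mu^*(L\boxtimes\cO_{\P^1}(1))$ and an effective $\Q$-divisor supported in $\cX_0$. By (R3), $\cL$ is then also the sum of an ample class and an effective $\Q$-divisor supported in $\cX_0$. Hence $\bB_+(\cL)\subset\cX_0$.

Apply Theorem~\ref{thmB} to a multiple of $\cL$, with the group $\G\times\C^*$. We obtain equivariant morphisms $p_m:\cX_m\to\cX$ and decompositions $p_m^*\cL=\cL_m+\cE_m$. By (iv) nothing changes away from the central fiber, so the $(\cX_m,\cL_m)$ are smooth $\G$-equivariant ample test configurations.

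Let $\phi_m$ and $\phi$ be the metrics of $(\cX_m,\cL_m)$ and $(\cX,\cL)$. Since $\cE_m\ge0$, we have $\phi_m\le\phi$. By (ii) and Theorem~\ref{thm:formula}, $\ee^\NA(\phi_m)\to\ee^\NA(\phi)$. These two properties imply that $\phi_m\to\phi$ strongly~\cite[proof of Lem.~4.5]{Li21}.

For the entropy, write
$$
\Delta_{\cX_m}=p_m^*\Delta_\cX+R_m,\qquad R_m:=K_{\cX_m/\cX}+\cX_{m,0}^\redu-p_m^*\cX_0^\redu .
$$
We have $R_m\ge0$ because $(\cX,\cX_0^\redu)$ is log canonical, and $R_m\le K_{\cX_m/\cX}$ because $p_m^*\cX_0^\redu\ge\cX_{m,0}^\redu$. By (iii) and Lemma~\ref{lem:conv}, $\cL_m^n\cdot R_m\to0$. The same lemma and Theorem~\ref{thm:formula} now give
\[
\hh^\NA(\phi_m)=\cL_m^n\cdot p_m^*\Delta_\cX+\cL_m^n\cdot R_m\longrightarrow\langle\cL^n\rangle\cdot\Delta_\cX=\hh^\NA(\phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Put $\G:=\Aut^\circ(X,L)$. The direct implication is known. If $c_1(L)$ contains a cscK metric, then $\G$ is reductive by the Matsushima-Lichnerowicz theorem, and the Mabuchi functional is coercive modulo automorphisms~\cite{BDL20}. The slope formulas of~\cite{BHJ19,His16} then give $\G$-uniform $K$-stability (see also~\cite[\S6]{Li22b}). The metric is unique when $\G$ is trivial~\cite{Don01}.

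Conversely, assume that $(X,L)$ is $\G$-uniformly $K$-stable. By the remark after Definition~\ref{def:K}, there is $\sigma>0$ such that $\mab^\NA\ge\sigma\jj_\T^\NA$ on $\G$-equivariant ample test configurations. By Theorem~\ref{thm:Li}, it suffices to extend this inequality to the metric $\phi$ of any $\G$-equivariant model. By equivariant resolution, we may take the model to be dominating and snc. Let $\phi_m\to\phi$ be given by Corollary~\ref{corA}. Since $\mab^\NA-\hh^\NA$ is strongly continuous, $\mab^\NA(\phi_m)\to\mab^\NA(\phi)$.

By~\eqref{eqn:twist}, the convex functions $g_m(\xi):=\jj^\NA(\phi_{m,\xi})$ converge pointwise on $N_\R$, hence locally uniformly, to $g(\xi):=\jj^\NA(\phi_\xi)$. As $\phi-\phi_\triv$ is bounded,~\eqref{eqn:twist} also shows that $g$ is proper. Choose a ball centered at $0$ on whose boundary $g>g(0)+1$. For large $m$ we have $g_m>g_m(0)$ on this boundary, so by convexity $g_m$ attains its infimum in the ball, as does $g$. Thus $\jj^\NA_\T(\phi_m)\to\jj^\NA_\T(\phi)$. Passing to the limit in $\mab^\NA(\phi_m)\ge\sigma\jj^\NA_\T(\phi_m)$ completes the proof.
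\end{proof}

\end{document}
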